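\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mf g}
\newcommand{\n}{\mf n}
\newcommand{\m}{\mf m}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\hg}{\widehat{\g}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
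\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\begin{document}

\title{Whittaker functors and the centers of $W$-superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the center of a finite $W$-superalgebra is isomorphic to the center of the enveloping algebra, for all basic and queer Lie superalgebras and all even nilpotent orbits. This settles a conjecture of Zeng and Shu, which was known in type A. We prove the corresponding statement for affine $W$-superalgebras at every level, including the critical one. Both results are special cases of a full faithfulness theorem, for the Whittaker functor on free Harish-Chandra bimodules and for quantum Hamiltonian reduction on modules with a Weyl filtration.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
Kostant showed in \cite{Ko78} that the center $Z(\g)$ of the enveloping algebra of a semisimple Lie algebra $\g$ is the endomorphism algebra of the universal non-degenerate Whittaker module. Premet \cite{Pr02} attached a similar module to every nilpotent orbit, and its endomorphisms form the \emph{finite $W$-algebra} of the orbit. The center of this algebra is again $Z(\g)$, by an argument of Ginzburg recorded in \cite[footnote to Question 5.1]{Pr07}.

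There is a parallel theory for affine Lie algebras. Feigin and Frenkel \cite{FF} identified the center of the affine vertex algebra at the critical level with the principal $W$-algebra at that level. Arakawa \cite{Ar12} showed that the $W$-algebra of any nilpotent orbit has this same center.

\subsection{}
For Lie superalgebras, the equality of the two centers in the finite case is a conjecture of Zeng and Shu \cite[Conjecture 4.12]{ZS}. For principal orbits it had been proved by Poletaeva and Serganova \cite{PS} for $\mf q(n)$, and by Brundan and Goodwin \cite{BG19} for $\mf{gl}(m|n)$. The closest earlier result is due to Lu and Peng \cite[Theorem D]{LP}, who use shifted super Yangians to treat all even nilpotent orbits of $\mf{gl}(m|n)$. To our knowledge, the conjecture has remained open for the ortho-symplectic and exceptional Lie superalgebras. In the affine case, Adamovi\'c and Nakatsuka \cite{AN} showed that the two centers agree for $\mf{sl}(2|1)$; see also \cite{AFN} for $\mf{gl}(n|1)$.

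The proofs for Lie algebras rest on the adjoint quotient. For a Lie superalgebra, $S(\g)^\g$ is usually not finitely generated. In the affine case one also needs to know that classical invariants lift to central elements. The argument below requires no description of either center.

\subsection{}\label{sec:setup}
Our setting is as follows. Let $\g=\g_\oa\oplus\g_\ob$ be the Lie superalgebra of a complex algebraic supergroup $G$ whose even part $G_\oa$ is connected and reductive. Fix $x\in\g_\oa$, a rational multiple of the differential of a cocharacter, such that the eigenspace decomposition of $\ad x$ has the form $\g=\bigoplus_{j\in\frac12\Z}\g(j)$. Put
\[
\mf p:=\bigoplus_{j\le0}\g(j),\qquad \n:=\bigoplus_{j>0}\g(j),\qquad \m:=\bigoplus_{j\ge1}\g(j).
\]
Fix an even functional $\chi\in\g^*$ which vanishes on $\g(j)$ for $j\ne1$. We assume throughout that the grading is \emph{good} for $\chi$, that is,
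\begin{equation}\label{eq:good}
\g^\chi:=\{a\in\g\mid\chi([a,\g])=0\}\subset\mf p.
\end{equation}
For example, $\g$ may be a reductive Lie algebra or one of
\[
\mf{gl}(m|n),\ \mf{sl}(m|n)\ (m\ne n),\ \mf{psl}(n|n),\ \mf{osp}(m|2n),\ D(2,1|\alpha),\ G(3),\ F(4),
\]
with $\chi=(f|\,\cdot\,)$ for an arbitrary nilpotent $f\in\g_\oa$, and with the Dynkin grading. The setting also contains the queer Lie superalgebra $\mf q(n)$ with any nilpotent $\chi\in\g_\oa^*$; see \cite{Zh}.

\subsection{}
Let $U:=U(\g)$ and $\m_\chi:=\{a-\chi(a)\mid a\in\m\}$. The \emph{generalized Gelfand-Graev module} and the \emph{finite $W$-superalgebra} are
\[
Q:=U/U\m_\chi,\qquad U(\g,\chi):=Q^{\ad\n}.
\]
The other usual definitions lead to the same center; see Remark \ref{rem:defs}. Centers are always taken in the super sense. Our first main result proves the conjecture of Zeng and Shu.

\begin{thmA}
The projection $U\to Q$ restricts to an isomorphism from $Z(\g)$ onto the center of $U(\g,\chi)$.
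\end{thmA}

\subsection{}
Our approach has a parallel in Chen's work \cite{Ch} on Whittaker modules over Lie superalgebras, which builds on \cite{MS,CC}. There, Harish-Chandra bimodules are compared with Whittaker modules by tensoring with one fixed Whittaker module $M$. On free bimodules, the full faithfulness of such a functor amounts to \emph{Kostant's problem}: the enveloping algebra has to account for all $\ad$-finite endomorphisms of $M$.

In \cite{Ch} the center acts on $M$ through a finite-dimensional quotient. In order to see the whole center, we take $M=Q$ and keep track of the right action of $U(\g,\chi)$. For a $U$-bimodule $X$, the space
\[
\Psi(X):=(X\otimes_UQ)^{\ad\n}
\]
is a $U(\g,\chi)$-bimodule. For a $G$-module $E$, let $M(E):=U\otimes E$ be the free Harish-Chandra bimodule, in which $[a,e]=a\cdot e$ for $a\in\g$ and $e\in E$.

\begin{thmB}
For finite-dimensional $G$-modules $E$ and $E'$, the functor $\Psi$ gives an isomorphism
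\[
\Hom_{U\text{-}U}(M(E),M(E'))\cong\Hom_{U(\g,\chi)\text{-}U(\g,\chi)}(\Psi M(E),\Psi M(E')).
\]
\end{thmB}

Theorem A is the case $E=E'=\C$. The reformulation as a solution of Kostant's problem for $Q$ is Corollary \ref{cor:kostant}.

\subsection{}
Let $\kappa$ be any even supersymmetric invariant form on $\g$, and let $\hg$ be the affine Lie superalgebra at level $\kappa$. The role of Harish-Chandra bimodules is now played by the category $\KL_\kappa$ of $\Z$-graded $\hg$-modules on which the action of $\g[t]$ comes from a rational action of $G[[t]]$. A \emph{Weyl module} is an object of $\KL_\kappa$ induced from a finite-dimensional graded $G[[t]]$-module. A \emph{Weyl filtration} is a finite filtration in $\KL_\kappa$ whose subquotients are Weyl modules.

We also write $\Psi$ for the quantum Hamiltonian reduction of \cite{KRW}. It sends the universal affine vertex superalgebra $V^\kappa(\g)$ to the \emph{affine $W$-superalgebra} $W^\kappa(\g,\chi)$.

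\begin{thmC}
The following hold at every level $\kappa$.
\begin{enumerate}
\item If $N\in\KL_\kappa$ is finitely generated and $P\in\KL_\kappa$ has a Weyl filtration, then $\Psi$ gives an isomorphism
\[
\Hom_{\hg}(N,P)\cong\Hom_{W^\kappa(\g,\chi)}(\Psi N,\Psi P).
\]
\item The natural map from the center of $V^\kappa(\g)$ to the center of $W^\kappa(\g,\chi)$ is an isomorphism.
\end{enumerate}
\end{thmC}

Part (1) is an affine counterpart of Soergel's Struktursatz \cite{So}. In this generality it appears to be new for Lie algebras too. The earlier results in this direction that we know concern Weyl modules at the critical level for the principal orbit \cite{FG}, and irrational levels, for the principal orbit \cite{AF} or for simply-laced $\g$ \cite{CDN}.

\subsection{}
Theorems B and C have a common proof. We first consider homomorphisms into the module induced from the regular representation of $G$, respectively of $G[[t]]$. The symbol of such a homomorphism is a vector-valued function on $G\times(\chi+\m^\perp)$, or on its jets, which is constant along the fibers of the action map to $\g^*$. It therefore descends to $\g^*$, where it can be quantized because the regular representation is injective.

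Several ingredients come from the theory for Lie algebras. The functor on bimodules was studied by Ginzburg \cite{Gi} and Losev \cite{Lo11}, and we claim no novelty for Theorem B when $\g_\ob=0$. Proving full faithfulness by extension from the regular locus goes back, for the principal orbit, at least to Bezrukavnikov and Finkelberg \cite{BF}. The reductions of our test modules underlie the equivariant $W$-algebras of Losev \cite{Lo10} and Arakawa \cite{Ar18}. The filtration arguments follow \cite{Ko78,GG,KW}.

\subsection{}
Section \ref{sec2} fixes notation and contains a cohomology computation. The descent statement is proved in Section \ref{sec3}. Section \ref{sec4} contains the proofs of Theorems A and B, and Section \ref{sec5} that of Theorem C.

\section{Preliminaries}\label{sec2}

\subsection{}
Homomorphisms of both parities are allowed, with the usual sign rule. We write $\pm$ for signs which depend only on parities and play no role. Fix a basis $\{u_i\}$ of $\g$, homogeneous for the parity, with $u_i\in\g(j_i)$. Greek indices are reserved for the basis vectors in $\n$.

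The form $\chi([\cdot,\cdot])$ pairs $\g(j)$ with $\g(1-j)$. By \eqref{eq:good}, it is non-degenerate on $\g(\frac12)$ and gives an exact sequence
\begin{equation}\label{eq:ses}
0\to\g^\chi\to\mf p\oplus\g(\tfrac12)\to\n^*\to0.
\end{equation}

\subsection{}
For an affine supervariety $X$, let $X_\red$ be the underlying variety and $J_mX$ the superscheme of $m$-jets, where $0\le m\le\infty$. The algebra $\C[J_\infty X]$ is the differential algebra freely generated by the algebra $\C[X]$. We denote its derivation by $T$ and put $T^{(n)}:=T^n/n!$. It is graded by the \emph{jet degree}, which counts derivatives.

To treat the finite and the affine case together, let $\ell\in\{0,\infty\}$ and put
\[
\cS:=\C[J_\ell\g^*],\qquad\cO:=\C[J_\ell G].
\]
For a subalgebra $\mf k\subset\g$, let $\mf k_\ell$ be $\mf k$ if $\ell=0$, and $\mf k[t]$ if $\ell=\infty$. When $\ell=0$, only $n=0$ is allowed in an expression $at^n$. The algebra $\cS$ is $S(\g)$ or $S(t^{-1}\g[t^{-1}])$, and $\cS^r$ denotes its component of polynomial degree $r$.

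A \emph{rational module} means a rational $J_\ell G$-module. It is a union of finite-dimensional submodules. Since $J_\ell G$ is connected, invariants can be computed using $\g_\ell$. We regard $\cO$ as a rational module via right translations. For every rational module $B$, the tensor identity states that multiplication is an isomorphism
\begin{equation}\label{eq:tensor}
\cO\otimes(\cO\otimes B)^{\g_\ell}\cong\cO\otimes B.
\end{equation}
In particular, $\cO\otimes B$ is injective, and $B$ embeds into a direct sum of copies of $\cO$ and of its parity shift.

\subsection{}
Let $Y:=\chi+\m^\perp\subset\g^*$ and $\cY:=\C[J_\ell Y]$. Thus
\[
\C[Y]=S(\g)/(\m_\chi)\cong S(\mf p\oplus\g(\tfrac12)),
\]
and $\chi$ is the origin in these coordinates. We also write $\chi$ for the constant jet at this point, and $s|_Y$ for the image of $s\in\cS\otimes E$ in $\cY\otimes E$. The action of $\n_\ell$ on $\cS$ descends to $\cY$.

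For a rational module $E$, the spaces $\cS\otimes E$ and $\cY\otimes E$ carry the \emph{Kazhdan grading}. In this grading, $T^na$ has degree $1-j$ for $a\in\g(j)$, and a vector in $E$ of $x$-weight $i$ has degree $-i$. In other words,
\begin{equation}\label{eq:kazhdan}
\text{Kazhdan degree}=\text{polynomial degree}-x\text{-weight}\qquad\text{on }\cS\otimes E.
\end{equation}
All degrees lie in a fixed discrete subgroup of $\mathbb Q$. If $E$ is finite-dimensional, the degrees in $\cY\otimes E$ are bounded below.

We compute $H^\bullet(\n_\ell,\cY\otimes E)$ with the Chevalley-Eilenberg complex. It is obtained by adjoining variables $T^{(n)}c^\alpha$, dual to $u_\alpha t^n$ and of the opposite parity. We give them Kazhdan degree $j_\alpha$, so that the differential preserves the Kazhdan grading.

\begin{lem}\label{lem:classical}
Let $E$ be a finite-dimensional rational module.
\begin{enumerate}
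\item We have $H^i(\n_\ell,\cY\otimes E)=0$ for $i>0$.
\item The $\cY$-module $\cY\otimes E$ has a basis of homogeneous $\n_\ell$-invariants. It is also a basis of $(\cY\otimes E)^{\n_\ell}$ over $\cY^{\n_\ell}$.
\item For $a\in\g^\chi\cap\g(j)$, there is $\bar w_a\in\C[Y]^\n$ of Kazhdan degree $1-j$ whose linear part is $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $E=\C$. The complex is a free supercommutative algebra, and its components of given Kazhdan degree and jet degree are finite-dimensional subcomplexes. Filter it by the powers of the ideal spanned by the non-constant monomials. The associated graded differential is the Koszul differential of the surjection in \eqref{eq:ses}, extended to derivatives. Its cohomology is the free supercommutative algebra on $\g^\chi$ and its derivatives, in cohomological degree $0$. So the spectral sequence degenerates, which proves (3), and (1) for $E=\C$.

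In general, $\n_\ell$ raises $x$-weights, so the filtration of $E$ by $x$-weights has trivial subquotients over $\n_\ell$. This gives (1), also for the steps of the filtration. Hence every weight vector $e\in E$ extends to a homogeneous invariant of the form $1\otimes e+\sum_kh_k\otimes e_k$, where the $e_k$ have larger weight than $e$. A weight basis of $E$ yields in this way a basis of $\cY\otimes E$. An element is invariant exactly when its coefficients in this basis are invariant.
\end{proof}

\section{Descent along the action map}\label{sec3}

In this section we characterize the image of $(\cS\otimes\cO)^{\g_\ell}$ in $\cY\otimes\cO$. This is the algebra of functions pulled back along $J_\ell\mu$, where
\[
\mu:G\times Y\to\g^*,\qquad(g,y)\mapsto g\cdot y.
\]

\subsection{The geometry of $\mu$}
We use two known facts about the reductive Lie algebra $\g_\oa$. The restriction of $\chi$ to $\g_\oa$ is nilpotent, and the grading of $\g_\oa$ is good for it. Let $\Sigma\subset\g_\oa^*$ be the Slodowy slice at $\chi$ defined by a homogeneous $\mf{sl}(2)$-triple.
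\begin{itemize}
\item The action map $\exp(\n_\oa)\times\Sigma\to Y_\red$ is an isomorphism. See \cite[Lemma 2.1]{GG}, and \cite{BG07} for general good gradings.
\item Every fiber of the adjoint quotient map $\Sigma\to\g_\oa^*/\!/G_\oa$ is non-empty and irreducible; see \cite[Theorem 5.4]{Pr02}.
\end{itemize}

\begin{lem}\label{lem:mu}
For $0\le m<\infty$, the morphism $J_m\mu$ is smooth. The source and the general fibers of $(J_m\mu)_\red$ are irreducible, and the complement of its image has codimension at least two.
\end{lem}

\begin{proof}
Let $m=0$. By equivariance, smoothness follows once we know that $\g\cdot y+\m^\perp=\g^*$ for all $y\in Y_\red$. This means that $y([\g,a])\ne0$ for all non-zero $a\in\m$. Let $a_j\in\g(j)$ be the lowest component of $a$. By \eqref{eq:good}, there is $b\in\g(1-j)$ with $\chi([b,a_j])\ne0$. Then $[b,a]\in\m$, and so $y([b,a])=\chi([b,a_j])\neq0$.

Let $\xi\in\g_\oa^*$ be regular semisimple. The fiber of $\mu_\red$ over $\xi$ is a principal bundle for a maximal torus over $Y_\red\cap G_\oa\xi$. It is therefore irreducible, by the two facts above. The image of $\mu_\red$ is open and $G_\oa$-stable, and it meets every fiber of the adjoint quotient of $\g_\oa^*$. The regular elements of such a fiber form a dense orbit in it \cite{Ko63}. Hence the image contains all regular elements, whose complement has codimension at least three.

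Now let $m$ be arbitrary. In \'etale coordinates, $\mu$ is a linear projection, and so is $J_m\mu$. A jet lies in the image of $(J_m\mu)_\red$ if and only if its base point lies in the image of $\mu_\red$. The source and the fibers of $(J_m\mu)_\red$ are iterated affine bundles over those of $\mu_\red$.
\end{proof}

\begin{lem}\label{lem:descent}
Let $\pi:X\to A$ be a smooth morphism from an affine supervariety to an affine superspace. Suppose that $X_\red$ and the general fibers of $\pi_\red$ are irreducible, and that the complement of the image of $\pi_\red$ has codimension at least two. Then $\pi^*$ is injective. Its image contains every $F\in\C[X]$ which, on some non-empty open subset, is annihilated by all vector fields tangent to the fibers.
\end{lem}

\begin{proof}
Let $I\subset\C[X]$ be the ideal generated by the odd elements. Each $I^s/I^{s+1}=\Lambda^s(I/I^2)$ is a vector bundle on the irreducible variety $X_\red$. So restriction to a non-empty open subset is injective on $\C[X]$ and on each $\C[X]/I^s$.

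Let $(z|\theta)$ be the even and odd coordinates on $A$. On a small affine open subset $X'$, complete them to \'etale coordinates $(z,y|\theta,\eta)$. Then $\C[X']=\C[X'_\red]\otimes\Lambda(\theta,\eta)$ with $z,y\in\C[X'_\red]$, which shows that $\pi^*$ is injective. The function $F$ is annihilated by all $\partial/\partial\eta$ and $\partial/\partial y$. Hence
\[
F=\sum_SF_S\,\theta^S,
\]
where the $\theta^S$ are the monomials in $\theta$ and each $F_S\in\C[X'_\red]$ is locally constant on the fibers. The general fibers are irreducible, so each $F_S$ is a rational function of $z$.

It remains to show that the $F_S$ are polynomials. Subtract from $F$ the terms for which this is so, and suppose that some terms remain. Let $s$ be the least degree of a remaining monomial $\theta^S$. Then $F\in I^s$, and its class in $I^s/I^{s+1}$ is $\sum_{|S|=s}F_S\theta^S$. As $\pi$ is smooth, these $\theta^S$ are linearly independent at every point of $X_\red$. So their coefficients $F_S$ are regular on $X_\red$. On the other hand, a pole divisor of $F_S$ meets the image of the smooth morphism $\pi_\red$, and so gives a pole on $X_\red$. This is a contradiction.
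\end{proof}

\subsection{Vertical operators}
A derivation $\partial$ of $\cY$ and a family of elements $h_{ik}\in\cY$ define, for every rational module $E$, an operator
\begin{equation}\label{eq:nabla}
\nabla_E:=\partial\otimes1+\sum_{i,k}h_{ik}\otimes u_it^k\qquad\text{on }\cY\otimes E.
\end{equation}
The sum is finite on each vector. We assume that $\nabla$ is homogeneous for the parity. Then $\nabla_\cO$ is a derivation of $\cY\otimes\cO$. We call $\nabla$ a \emph{vertical operator with leading term $at^n$} if
\begin{itemize}
\item[(V1)] $\sum_{i,k}h_{ik}(\chi)\,u_it^k=at^n$;
\item[(V2)] $\nabla_\cO$ does not raise the jet degree;
\item[(V3)] $\nabla_\cO(s|_Y)=0$ for all $s\in(\cS\otimes\cO)^{\g_\ell}$.
\end{itemize}
For instance, the diagonal action of $u_\alpha t^n\in\n_\ell$ is a vertical operator with leading term $u_\alpha t^n$.

\begin{prop}\label{prop:descent}
Suppose that a vertical operator with leading term $at^n$ is given for every $n$ and every $a$ in a homogeneous basis of $\n\oplus\g^\chi$. Let $B$ be a rational module. Then the restriction map
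\[
(\cS\otimes\cO\otimes B)^{\g_\ell}\to\cY\otimes\cO\otimes B
\]
is injective, and its image is the common kernel of the given operators $\nabla_{\cO\otimes B}$.
\end{prop}

\begin{proof}
Under \eqref{eq:tensor}, the operator $\nabla_{\cO\otimes B}$ becomes $\nabla_\cO\otimes1$. So we may assume that $B=\C$. Injectivity follows from Lemmas \ref{lem:mu} and \ref{lem:descent}, and the image lies in the common kernel by (V3).

Let $F$ lie in the common kernel. It is a function on $X:=J_m(G\times Y)$ for some finite $m\le\ell$. By (V2) and (V3), our operators restrict to vector fields on $X$ which are tangent to the fibers of $J_m\mu$. Consider those with $n\le m$. By \eqref{eq:ses}, their number is $(m+1)\dim Y$, which is the relative dimension of $J_m\mu$. By (V1), their values at the constant jet $(1,\chi)$ project to the linearly independent vectors $at^n$ in the tangent space $\g[t]/(t^{m+1})$ of $J_mG$. They therefore form a basis of the relative tangent bundle near this point. Now apply Lemmas \ref{lem:mu} and \ref{lem:descent}.
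\end{proof}

\section{Finite $W$-superalgebras and Harish-Chandra bimodules}\label{sec4}

In this section $\ell=0$ and $W:=U(\g,\chi)$. We keep $\ell$ in the notation, because Section \ref{sec:ff} will be used again for $\ell=\infty$.

\subsection{The Whittaker functor}
We define $M(E)=U\otimes E$ for every rational module $E$. Under the adjoint action it is a rational module. Its PBW filtration consists of $\g_\ell$-submodules, and
\begin{equation}\label{eq:M}
\gr_r^{\mathrm{PBW}}M(E)=\cS^r\otimes E,\qquad\Hom(M(E),M(E'))=\Hom_{\g_\ell}(E,M(E')).
\end{equation}
A homomorphism $\psi:M(E)\to M(E')$ has \emph{order at most $r$} if it maps $E$ to the $r$-th step of the PBW filtration. It then has a \emph{symbol} $\bar\psi\in\Hom_{\g_\ell}(E,\cS^r\otimes E')$. We denote by $\bar\psi|_Y:\cY\otimes E\to\cY\otimes E'$ the induced $\cY$-linear map.

\begin{lem}\label{lem:lift}
Every element of $\Hom_{\g_\ell}(E,\cS^r\otimes\cO)$ is the symbol of a homomorphism $M(E)\to M(\cO)$ of order at most $r$.
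\end{lem}

\begin{proof}
The modules $\cS^i\otimes\cO$ are injective, so the PBW filtration of $M(\cO)$ splits over $\g_\ell$.
\end{proof}

Put $Q(E):=M(E)/M(E)\m_\chi$ and $\Psi(E):=\Psi M(E)=Q(E)^{\ad\n}$. Then $\Psi(\C)=W$. The two actions of $W$ on $\Psi(E)$ are given by multiplying representatives. We write $w\cdot v$ for the left action and $w_{[0]}v$ for the supercommutator of $w$ and $v$.

Shifting the PBW filtration by the $x$-weight as in \eqref{eq:kazhdan} defines the increasing \emph{Kazhdan filtration} on $M(E)$. It induces filtrations on $Q(E)$ and $\Psi(E)$. From now on, $\deg$ and $\gr$ refer to these filtrations.

\begin{lem}\label{lem:props}
Let $E$ and $E'$ be rational modules.
\begin{enumerate}
\item We have $\gr\Psi(E)=(\cY\otimes E)^{\n_\ell}$, and every non-zero element of $\Psi(E)$ has a non-zero symbol. The functor $E\mapsto\Psi(E)$ is exact and commutes with direct sums.
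\item The product $w\cdot v$ is compatible with the filtrations and induces the multiplication of $\cY^{\n_\ell}$ on $(\cY\otimes E)^{\n_\ell}$.
\item If $\psi:M(E)\to M(E')$ has order at most $r$, then $\Psi(\psi)$ has degree at most $r$ and induces the restriction of $\bar\psi|_Y$.
\item For homogeneous $a\in\g^\chi\cap\g(j)$, there is $w\in W$ with the following property. For each $n$, the operators $w_{[n]}$ on the spaces $\Psi(E)$ have degree at most $-j$ and induce the restrictions of a vertical operator with leading term $at^n$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $M(E)$ has a basis of ordered products of a weight vector in $E$, a monomial in $\mf p\oplus\g(\frac12)$ and a monomial in $\m_\chi$. The symbols of these products form a basis of $\cS\otimes E$. Hence $\gr Q(E)=\cY\otimes E$, and non-zero elements of $Q(E)$ have non-zero symbols.

For finite-dimensional $E$, the Chevalley-Eilenberg complex of $\n$ with coefficients in $Q(E)$ has an exhaustive filtration which is bounded below. Its associated graded complex is that of Lemma \ref{lem:classical}. Thus its higher cohomology vanishes, and $\gr\Psi(E)=(\cY\otimes E)^\n$. Passing to direct limits, we obtain (1). Parts (2) and (3) follow from the corresponding statements for $\gr M(E)=\cS\otimes E$.

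For (4), choose $w\in W$ with symbol $\bar w_a$, and represent it by an element of $U$ with symbol $\bar w_a\in S(\mf p\oplus\g(\frac12))$. The commutator with this element has degree at most $-j$ on $M(E)$. On $\cS\otimes E$ it induces
\[
\{\bar w_a,\,\cdot\,\}\otimes1+\sum_i\frac{\partial\bar w_a}{\partial u_i}\otimes u_i,
\]
where we use right derivatives. The Poisson bracket with $\bar w_a$ preserves the ideal $(\m_\chi)$, because $\bar w_a|_Y$ is $\m$-invariant. So we obtain an operator of the form \eqref{eq:nabla}. Condition (V1) holds since the linear part of $\bar w_a$ is $a$, and (V2) is vacuous.

To check (V3), let $s\in(\cS^r\otimes\cO)^{\g_\ell}$. By Lemma \ref{lem:lift}, it is the symbol of some $\psi:M(\C)\to M(\cO)$. As $w_{[n]}1=0$, the element $\Psi(\psi)(1)$ is annihilated by $w_{[n]}$. By (3), its class in degree $r$ is $s|_Y$. Hence $\nabla_\cO(s|_Y)=0$.
\end{proof}

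\subsection{Full faithfulness}\label{sec:ff}
We write $\Hom_W$ for homomorphisms of $W$-bimodules. Apart from Sections \ref{sec2} and \ref{sec3}, the next two proofs use only \eqref{eq:M}, Lemmas \ref{lem:lift} and \ref{lem:props}, and the fact that elements of $\Hom_W$ supercommute with the operators $v\mapsto w\cdot v$ and $w_{[n]}$.

\begin{prop}\label{prop:main}
For every finite-dimensional rational module $E$, the map
\[
\Psi:\Hom(M(E),M(\cO))\to\Hom_W(\Psi(E),\Psi(\cO))
\]
is bijective.
\end{prop}

\begin{proof}
Let $\{\bar v_i\}$ be a basis as in Lemma \ref{lem:classical}(2), and choose $v_i\in\Psi(E)$ with symbols $\bar v_i$. By Lemma \ref{lem:props}(1),(2) and induction on the degree, every $v\in\Psi(E)$ can be written as
\begin{equation}\label{eq:gen}
v=\sum_iw_i\cdot v_i,\qquad w_i\in W,\quad\deg w_i+\deg v_i\le\deg v.
\end{equation}

Let $\psi:M(E)\to M(\cO)$ be non-zero, and let $\bar\psi\ne0$ be its symbol in the least possible order. By Proposition \ref{prop:descent} with $B=E^*$, we have $\bar\psi|_Y\ne0$. So $\bar\psi|_Y(\bar v_i)\ne0$ for some $i$, and then $\Psi(\psi)(v_i)\ne0$ by Lemma \ref{lem:props}(3). This proves injectivity.

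Let $\varphi:\Psi(E)\to\Psi(\cO)$ be a non-zero homomorphism, homogeneous for the parity. Put
\[
r=r(\varphi):=\max_i\big(\deg\varphi(v_i)-\deg v_i\big).
\]
By \eqref{eq:gen}, the map $\varphi$ has degree at most $r$. It induces a non-zero $\cY^{\n_\ell}$-linear map $\gr\Psi(E)\to\gr\Psi(\cO)$ of degree $r$. By Lemma \ref{lem:classical}(2), the latter extends uniquely to a $\cY$-linear map
\[
s:\cY\otimes E\to\cY\otimes\cO.
\]
We regard $s$ as an element of $\cY\otimes\cO\otimes E^*$.

Let $\nabla$ be either the action of some $u_\alpha t^n$ or one of the operators from Lemma \ref{lem:props}(4). Then $\nabla_{\cO\otimes E^*}(s)$ is the supercommutator $\nabla_\cO\,s\mp s\,\nabla_E$, which is $\cY$-linear. We claim that it vanishes on each $\bar v_i$. In the first case, this holds because $\bar v_i$ and $s(\bar v_i)$ are $\n_\ell$-invariant. In the second case, it follows by taking symbols in the identity $\varphi(w_{[n]}v_i)=\pm w_{[n]}\varphi(v_i)$. Hence $\nabla_{\cO\otimes E^*}(s)=0$.

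Proposition \ref{prop:descent} now gives a unique $\sigma\in(\cS\otimes\cO\otimes E^*)^{\g_\ell}$ with $\sigma|_Y=s$. By uniqueness, $\sigma$ is homogeneous of Kazhdan degree $r$. Being invariant, it has $x$-weight zero. So by \eqref{eq:kazhdan} it has polynomial degree $r$. In particular, \emph{$r(\varphi)$ is a non-negative integer}.

By Lemma \ref{lem:lift}, $\sigma$ is the symbol of some $\psi$ of order at most $r$. By Lemma \ref{lem:props}(3), either $\varphi=\Psi(\psi)$ or $r(\varphi-\Psi(\psi))<r$. Surjectivity follows by induction on $r$.
\end{proof}

Theorem B is contained in the following statement.

\begin{thm}\label{thm:ff}
Let $E$ and $E'$ be rational modules, with $E$ finite-dimensional. Then
\[
\Psi:\Hom(M(E),M(E'))\to\Hom_W(\Psi(E),\Psi(E'))
\]
is bijective.
\end{thm}

\begin{proof}
Both sides are left exact functors of $E'$. They commute with direct sums, by \eqref{eq:M} and \eqref{eq:gen}. There is an exact sequence $0\to E'\to I^0\to I^1$ in which $I^0$ and $I^1$ are direct sums of copies of $\cO$ and of its parity shift. The claim holds for $I^0$ and $I^1$ by Proposition \ref{prop:main}, and hence for $E'$.
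\end{proof}

\subsection{The center and Kostant's problem}

\begin{proof}[Proof of Theorem A]
Evaluation at $1$ identifies the bimodule endomorphisms of $U$ with $Z(\g)$, and those of $W$ with the center of $W$. Under these identifications, $\Psi$ is the map induced by $U\to Q$. Apply Theorem \ref{thm:ff} with $E=E'=\C$.
\end{proof}

\begin{rem}\label{rem:defs}
Let $\mf l\subset\g(\frac12)$ be a maximal isotropic subsuperspace, and put $Q_{\mf l}:=U/U(\m_\chi+\mf l)$. The finite $W$-superalgebra is often defined as
\[
Q_{\mf l}^{\ad(\m+\mf l^\perp)}\qquad\text{or as}\qquad\End_\g(Q_{\mf l})^{\mathrm{op}}=Q_{\mf l}^{\ad(\m+\mf l)}.
\]
The projection $Q\to Q_{\mf l}$ identifies $W$ with the first algebra; see \cite{GG,Zh}. The two algebras coincide unless $\dim\g(\frac12)_\ob$ is odd. In that case $\mf l^\perp=\mf l\oplus\C v$, where $v$ is an odd element of the second algebra whose square is a non-zero scalar, and the first algebra is the supercentralizer of $v$. So the second algebra is the tensor product of $W$ with a Clifford superalgebra on one generator, and it has the same center as $W$.
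\end{rem}

The algebra $W':=\End_\g(Q)^{\mathrm{op}}=Q^{\ad\m}$ acts on $Q$ from the right. Let $\mathcal L_{W'}(Q,Q)$ be the sum of all $\g$-submodules of $\End_{W'}(Q)$, for the adjoint action, which are finite-dimensional $G$-modules.

\begin{cor}\label{cor:kostant}
The action map $U\to\mathcal L_{W'}(Q,Q)$ is an isomorphism.
\end{cor}

\begin{proof}
It suffices to show that the map becomes bijective after applying $\Hom_\g(E,-)$, for each finite-dimensional $G$-module $E$. A $\g$-homomorphism $E\to\End_{W'}(Q)$ is the same as a homomorphism of $(U,W')$-bimodules $\varphi:Q(E)\to Q$. The algebra $W'$ contains $W$ and the image of $\n$. So $\varphi$ commutes with $\ad\n$ and restricts to a $W$-bimodule map $\Psi(E)\to W$. This restriction determines $\varphi$, because the $v_i$ generate $Q(E)$ over $U$ by Lemma \ref{lem:classical}(2). By Theorem \ref{thm:ff}, $\varphi$ therefore comes from a unique element of $\Hom(M(E),U)=\Hom_\g(E,U)$.
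\end{proof}

\section{Affine $W$-superalgebras}\label{sec5}

In this section $\ell=\infty$ and $W:=W^\kappa(\g,\chi)$. For a rational module $E$, we now let $M(E)$ be the $\hg$-module of level $\kappa$ induced from the $\g[t]$-module $E$. In particular, $M(\C)=V^\kappa(\g)$. Then \eqref{eq:M} holds for homomorphisms of $\hg$-modules, and hence so does Lemma \ref{lem:lift}.

\subsection{The BRST complex}
We recall the construction from \cite{KRW,KW}. Let $F$ be the free field vertex superalgebra with the following generators. There are ghosts $b_\alpha$ and $c^\alpha$, of parity opposite to the parity $|\alpha|$ of $u_\alpha$. For $j_\alpha=\frac12$ there is also a neutral field $\Phi_\alpha$ of parity $|\alpha|$; we put $\Phi_\alpha:=0$ otherwise. The non-trivial brackets are
\[
[{b_\alpha}_\lambda c^\beta]=\delta_{\alpha\beta},\qquad[{\Phi_\alpha}_\lambda\Phi_\beta]=-\chi([u_\alpha,u_\beta]).
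\]
Write $[u_i,u_j]=\sum_kf_{ij}^ku_k$. For $N\in\KL_\kappa$ or $N=M(E)$, the space $C(N):=N\otimes F$ is a complex, in which $c^\alpha$ has cohomological degree $1$ and $b_\alpha$ has cohomological degree $-1$. Its differential $d$ is the residue of the normally ordered field
\[
\sum_\alpha(-1)^{|\alpha|}u_\alpha c^\alpha-\frac12\sum_{\alpha,\beta,\gamma}(-1)^{|\alpha||\gamma|}f_{\alpha\beta}^\gamma b_\gamma c^\alpha c^\beta-\sum_\alpha\chi(u_\alpha)c^\alpha+\sum_\alpha c^\alpha\Phi_\alpha.
\]
By definition, $\Psi N:=H^0(C(N))$. We again abbreviate $\Psi M(E)$ to $\Psi(E)$.

Put $J_i:=u_i+\sum_{\alpha,\beta}(-1)^{|\alpha|}f_{i\beta}^\alpha b_\alpha c^\beta$. We need the following identities from \cite[Sections 2 and 4]{KW}. They are stated there for simple $\g$, but their proofs use only the grading, the Jacobi identity and the invariance of $\kappa$.
\begin{itemize}
\item We have $db_\alpha=J_\alpha-\chi(u_\alpha)+(-1)^{|\alpha|}\Phi_\alpha$. The negative modes of the fields $b_\alpha$ and $db_\alpha$ span an acyclic differential graded Lie superalgebra. Its enveloping algebra $C^+$ has cohomology $\C$.
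\item The fields $J_i$ with $u_i\in\mf p$, together with the $c^\alpha$ and the $\Phi_\alpha$, close under the $\lambda$-bracket up to constants. They freely generate a $d$-stable vertex subalgebra $C^-$ of $C(V^\kappa(\g))$.
\end{itemize}

\subsection{The Kazhdan filtration}
For $w\in W$ and $v\in\Psi(E)$, put $w\cdot v:=w_{(-1)}v$ and $w_{[n]}v:=w_{(n)}v$ for $n\ge0$.

\begin{lem}\label{lem:affine}
For every rational module $E$, we have $H^i(C(M(E)))=0$ for $i\ne0$. The spaces $\Psi(E)$ carry filtrations for which all four statements of Lemma \ref{lem:props} hold.
\end{lem}

\begin{proof}
Let $C^-(E)\subset C(M(E))$ be the $C^-$-submodule generated by $E$. For $n\ge0$, the mode $(J_i)_{(n)}$ acts on $E$ as $u_it^n$, while $c^\alpha_{(n)}$ and $(\Phi_\alpha)_{(n)}$ annihilate $E$. So $C^-(E)$ is spanned by monomials in the negative modes of the generators of $C^-$, applied to $E$. It is a subcomplex, because
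\[
de=\sum_{\alpha}\sum_{n\ge0}\pm c^\alpha_{(-n-1)}(u_\alpha t^n)e\qquad\text{for }e\in E.
\]
By the PBW theorem, the action map $C^+\otimes C^-(E)\to C(M(E))$ is an isomorphism of complexes. The augmentation of $C^+$ thus defines a quasi-isomorphism
\[
\pr:C(M(E))\to C^-(E)
\]
which is the identity on $C^-(E)$. The complex $C^-(E)$ lives in non-negative cohomological degrees. Let $Q(E)$ be its component of degree $0$. Then $\Psi(E)$ is the space of cocycles in $Q(E)$, and in particular $W$ is a vertex subalgebra of $C^-$.

Define the Kazhdan filtration on $C(M(E))$ as follows. All modes of $u_i$, $b_\alpha$, $c^\alpha$ and $\Phi_\alpha$ have degrees $1-j_i$, $1-j_\alpha$, $j_\alpha$ and $\frac12$, respectively. A vector in $E$ has degree minus its $x$-weight. A commutator of two modes lowers the total degree by at least one, and so does the action of a non-negative mode on $E$. Hence $\gr C(V^\kappa(\g))$ is a Poisson vertex superalgebra, and $\gr C(M(E))$ is a module over it. The differential preserves the filtration. The terms involving $\kappa$ disappear in the associated graded.

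The monomial basis of $C^+\otimes C^-(E)$ is a basis of $C(M(E))$ whose symbols form a basis of $\gr C(M(E))$. It follows that $\pr$ preserves the filtration, and that non-zero elements have non-zero symbols. The map $\gr\pr$ is the quotient by the symbols of the $b_\alpha$, the $db_\alpha$ and their derivatives. On the subspace $\cS\otimes E$, it is given by
\[
u_i\mapsto J_i\quad(u_i\in\mf p),\qquad u_\alpha\mapsto\chi(u_\alpha)-(-1)^{|\alpha|}\Phi_\alpha.
\]
This identifies $\gr Q(E)$ with $\cY\otimes E$ in such a way that $\gr\pr(s)=s|_Y$.

For $s\in\cS\otimes E$ we have $(\gr d)s=\sum_{\alpha,n}\pm T^{(n)}c^\alpha\,(u_\alpha t^n)s$, and $dc^\alpha$ is given by the Chevalley-Eilenberg formula. Since $\pr$ is a chain map, $\gr C^-(E)$ is the complex of Lemma \ref{lem:classical}. For finite-dimensional $E$, the filtration of $C^-(E)$ is exhaustive and bounded below. So Lemma \ref{lem:classical}(1) gives the vanishing of the cohomology and statement (1) for such $E$. The general case follows by taking direct limits.

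Statement (2) is clear. For (3), note that $\Psi(\psi)$ is the restriction of $\pr\circ(\psi\otimes1)$. The map $\psi\otimes1$ has degree at most $r$, and induces the $\gr C(V^\kappa(\g))$-linear extension of $\bar\psi$.

For (4), choose $w\in W$ with symbol $\bar w_a\in\C[Y]$. For $n\ge0$, the operator $w_{(n)}$ has degree at most $-j$ on $Q(E)$. In a module over a Poisson vertex superalgebra, the non-negative modes satisfy the Leibniz rule and
\[
(pq)_{(n)}=\sum_{k\ge0}\big(T^{(k)}p\cdot q_{(n+k)}\pm T^{(k)}q\cdot p_{(n+k)}\big).
\]
Therefore $w_{(n)}$ induces on $\cY\otimes E$ the operator
\[
(\bar w_a)_{(n)}\otimes1+\sum_{u_i\in\mf p}\ \sum_{k\ge0}T^{(k)}\Big(\frac{\partial\bar w_a}{\partial u_i}\Big)\otimes u_it^{n+k}.
\]
It has the form \eqref{eq:nabla}. At the constant jet $\chi$ the coefficients with $k>0$ vanish, and (V1) follows because the linear part of $\bar w_a$ is $a$. On $\cY\otimes\cO$ the operator lowers the jet degree by $n$, which gives (V2). Condition (V3) follows from (3) and Lemma \ref{lem:lift}, exactly as in the proof of Lemma \ref{lem:props}.
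\end{proof}

The proofs in Section \ref{sec:ff} now apply without change, with $\Hom_W$ denoting homomorphisms of modules over the vertex superalgebra $W$. Thus \emph{Theorem \ref{thm:ff} holds for $\ell=\infty$}.

\subsection{Proof of Theorem C}
To pass from Weyl modules to general modules we need one more lemma. For Lie algebras it is contained in \cite{Ar15}.

\begin{lem}\label{lem:right}
If the grading of $N\in\KL_\kappa$ is bounded below, then $H^i(C(N))=0$ for $i>0$. Consequently, $\Psi$ preserves surjections between such modules.
\end{lem}

\begin{proof}
We call the grading of $N$ the \emph{energy}. It is normalized so that $at^n$ has energy $-n$. Extend it to $C(N)$ by giving $b_\alpha$, $c^\alpha$ and $\Phi_\alpha$ energies $1$, $0$ and $\frac12$, with each derivative adding $1$. Then $F$ has non-negative energies, and $d$ does not raise the energy.

Fix a number $D$. We show, by descending induction on the lowest energy $D_0$ of $N$, that every cocycle $z\in C^i(N)$ with $i>0$ and of energy at most $D$ is a coboundary. If $D_0>D$, then $z=0$.

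In general, let $K$ be the kernel of the natural surjection $M(N)\to N$. Its lowest energy is greater than $D_0$. Lift $z$ to $\tilde z\in C^i(M(N))$ of energy at most $D$. Then $d\tilde z$ is a cocycle in $C^{i+1}(K)$ of energy at most $D$. By induction, $d\tilde z=dy$ for some $y\in C^i(K)$. The cocycle $\tilde z-y$ is a coboundary by Lemma \ref{lem:affine}, and hence so is its image $z$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Evaluation at the vacuum identifies the endomorphisms of a vertex superalgebra, viewed as a module over itself, with its center. So Part (2) is the case $E=E'=\C$ of Theorem \ref{thm:ff}.

We turn to Part (1). Every finitely generated object of $\KL_\kappa$ is a quotient of a Weyl module. By Lemma \ref{lem:affine}, $\Psi$ is exact on short exact sequences of modules with a Weyl filtration.

Let $\psi:N\to P$ be non-zero, and let $P_i$ be the smallest step of a Weyl filtration of $P$ which contains its image. Choose a surjection $M(E)\to N$ from a Weyl module. The composite $M(E)\to P_i/P_{i-1}$ is non-zero, and so is its reduction, by Theorem \ref{thm:ff}. Since $\Psi P_i\to\Psi P$ is injective, we get $\Psi(\psi)\ne0$. This proves injectivity.

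Now let $\varphi:\Psi N\to\Psi P$ be a homomorphism. It suffices to find a surjection $q:N'\to N$ of finitely generated objects and a homomorphism $\psi':N'\to P$ with
\begin{equation}\label{eq:cover}
\varphi\circ\Psi(q)=\Psi(\psi').
\end{equation}
Indeed, by the injectivity just proved, $\psi'$ then vanishes on every finitely generated graded submodule of $\ker q$. So $\psi'=\psi\circ q$ for some $\psi$. As $\Psi(q)$ is surjective by Lemma \ref{lem:right}, it follows that $\varphi=\Psi(\psi)$.

We argue by induction on the length of a Weyl filtration of $P$. If $P$ is a Weyl module, take $N'$ to be a Weyl module and apply Theorem \ref{thm:ff}. Otherwise, there is an exact sequence $0\to P'\to P\to P''\to0$ in which $P'$ and $P''$ have shorter Weyl filtrations.

The $W$-modules $\Psi N$ and $\Psi P$ are graded by conformal weight, and $\Psi N$ is finitely generated by Lemma \ref{lem:right} and \eqref{eq:gen}. So $\varphi$ is a finite sum of homogeneous homomorphisms, and we may assume that it is homogeneous. By induction, the composite $\Psi N\to\Psi P''$ equals $\Psi(\psi'')$ for some $\psi'':N\to P''$, which is homogeneous by injectivity. After shifting the grading and the parity of $N$, we can form the fiber product $N':=N\times_{P''}P$ in $\KL_\kappa$, with projections $q:N'\to N$ and $p:N'\to P$.

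The module $N'$ is an extension of $N$ by $P'$, so it is finitely generated. The map $\varphi\circ\Psi(q)-\Psi(p)$ takes values in $\Psi P'$. By induction, it equals $\Psi(\psi_1)$ for some $\psi_1:N'\to P'$. Then \eqref{eq:cover} holds with $\psi'=p+\psi_1$.
\end{proof}

\subsection{Two consequences for Lie algebras}

\begin{cor}
Let $\g$ be a simple Lie algebra, and let $\kappa$ be a non-rational multiple of the Killing form. For every nilpotent $\chi$, the functor $\Psi$ is fully faithful on the finitely generated objects of $\KL_\kappa$.
\end{cor}

\begin{proof}
At such a level, each of these objects is a finite direct sum of Weyl modules.
\end{proof}

\begin{ex}
Let $\g$ be a simple Lie algebra, let $\chi$ be principal, and let $\kappa$ be the critical level. The Miura map embeds $W^\kappa(\g,\chi)$ into a commutative Heisenberg vertex algebra, so $W^\kappa(\g,\chi)$ is its own center. In this case Theorem C(2) recovers the isomorphism of \cite{FF} between the center of $V^\kappa(\g)$ and $W^\kappa(\g,\chi)$, which was not used in the proof.
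\end{ex}

\begin{thebibliography}{KRW}

\bibitem[AFN]{AFN} D.~Adamovi\'c, B.~Feigin and S.~Nakatsuka, \emph{Center of the affine $\mf{gl}_{n|1}$ at the critical level and pseudo-differential operators}, arXiv:2601.21850.

\bibitem[AN]{AN} D.~Adamovi\'c and S.~Nakatsuka, \emph{Center of affine $\mf{gl}_{2|1}$ at the critical level}, preprint, 2024.

\bibitem[Ar12]{Ar12} T.~Arakawa, \emph{$W$-algebras at the critical level}, Contemp. Math. \textbf{565} (2012).

\bibitem[Ar15]{Ar15} T.~Arakawa, \emph{Associated varieties of modules over Kac-Moody algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not. (2015).

\bibitem[Ar18]{Ar18} T.~Arakawa, \emph{Chiral algebras of class $\mathcal S$ and Moore-Tachikawa symplectic varieties}, arXiv:1811.01577.

\bibitem[AF]{AF} T.~Arakawa and E.~Frenkel, \emph{Quantum Langlands duality of representations of $\mathcal W$-algebras}, Compos. Math. \textbf{155} (2019).

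\bibitem[BF]{BF} R.~Bezrukavnikov and M.~Finkelberg, \emph{Equivariant Satake category and Kostant-Whittaker reduction}, Mosc. Math. J. \textbf{8} (2008).

\bibitem[BG07]{BG07} J.~Brundan and S.~Goodwin, \emph{Good grading polytopes}, Proc. London Math. Soc. \textbf{94} (2007).

\bibitem[BG19]{BG19} J.~Brundan and S.~Goodwin, \emph{Whittaker coinvariants for $\mathrm{GL}(m|n)$}, Adv. Math. \textbf{347} (2019).

\bibitem[Ch]{Ch} C.-W.~Chen, \emph{Whittaker modules for classical Lie superalgebras}, Comm. Math. Phys. \textbf{388} (2021).

\bibitem[CC]{CC} C.-W.~Chen and K.~Coulembier, \emph{The primitive spectrum and category $\mathcal O$ for the periplectic Lie superalgebra}, Canad. J. Math. \textbf{72} (2020).

\bibitem[CDN]{CDN} T.~Creutzig, G.~Dhillon and S.~Nakatsuka, \emph{The Kazhdan-Lusztig category of $W$-algebras of simply-laced Lie algebras at irrational levels}, arXiv:2603.04667.

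\bibitem[FF]{FF} B.~Feigin and E.~Frenkel, \emph{Affine Kac-Moody algebras at the critical level and Gelfand-Dikii algebras}, Internat. J. Modern Phys. A \textbf{7}, Suppl. 1A (1992).

\bibitem[FG]{FG} E.~Frenkel and D.~Gaitsgory, \emph{Weyl modules and opers without monodromy}, Progr. Math. \textbf{279} (2010).

\bibitem[GG]{GG} W.~L.~Gan and V.~Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002).

\bibitem[Gi]{Gi} V.~Ginzburg, \emph{Harish-Chandra bimodules for quantized Slodowy slices}, Represent. Theory \textbf{13} (2009).

\bibitem[KRW]{KRW} V.~Kac, S.-S.~Roan and M.~Wakimoto, \emph{Quantum reduction for affine superalgebras}, Comm. Math. Phys. \textbf{241} (2003).

\bibitem[KW]{KW} V.~Kac and M.~Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. \textbf{185} (2004).

\bibitem[Ko63]{Ko63} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963).

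\bibitem[Ko78]{Ko78} B.~Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. \textbf{48} (1978).

\bibitem[Lo10]{Lo10} I.~Losev, \emph{Quantized symplectic actions and $W$-algebras}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Lo11]{Lo11} I.~Losev, \emph{Finite-dimensional representations of $W$-algebras}, Duke Math. J. \textbf{159} (2011).

\bibitem[LP]{LP} K.~Lu and Y.-N.~Peng, \emph{Representations of shifted super Yangians and finite $W$-superalgebras of type A}, arXiv:2603.07541.

\bibitem[MS]{MS} D.~Mili\v{c}i\'c and W.~Soergel, \emph{The composition series of modules induced from Whittaker modules}, Comment. Math. Helv. \textbf{72} (1997).

\bibitem[PS]{PS} E.~Poletaeva and V.~Serganova, \emph{On Kostant's theorem for the Lie superalgebra $Q(n)$}, Adv. Math. \textbf{300} (2016).

\bibitem[Pr02]{Pr02} A.~Premet, \emph{Special transverse slices and their enveloping algebras}, Adv. Math. \textbf{170} (2002).

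\bibitem[Pr07]{Pr07} A.~Premet, \emph{Enveloping algebras of Slodowy slices and the Joseph ideal}, J. Eur. Math. Soc. \textbf{9} (2007).

\bibitem[So]{So} W.~Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[ZS]{ZS} Y.~Zeng and B.~Shu, \emph{Highest weight theory for minimal finite $W$-superalgebras and related Whittaker categories}, Publ. Res. Inst. Math. Sci. (2025).

\bibitem[Zh]{Zh} L.~Zhao, \emph{Finite $W$-superalgebras for queer Lie superalgebras}, J. Pure Appl. Algebra \textbf{218} (2014).

\end{thebibliography}

\end{document}
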